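\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Obs}{Obs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Ghost number and the RW model]{Ghost number and the quantum observables of the Rozansky--Witten model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Leung and Li that the quantum observables of the Rozansky--Witten model on a genus $g$ handlebody have cohomology $H^*(X,(\wedge^*T_X)^{\otimes g})[[\hbar]]$. We filter observables by the ghost number of Chern--Simons theory. The obstructions to quantizing an observable have positive ghost number, while the cohomology containing them has ghost number zero. The proof applies to every open set of finite homotopy type whose reduced cohomology lies in degree one.
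\end{abstract}

\maketitle

\section{Introduction}

Rozansky and Witten \cite{RW} attached a three-dimensional topological $\sigma$-model to a hyperk\"ahler manifold $X$. Its perturbation theory needs only a holomorphic symplectic form, and resembles that of Chern--Simons theory with the Atiyah class in place of the Lie bracket \cite{Kap}. They predicted that the Hilbert space of a genus $g$ surface is $H^*(X,(\wedge^*T_X)^{\otimes g})$.

Chan, Leung and Li \cite{CLL} quantized the model in Costello's Batalin--Vilkovisky (BV) formalism \cite{Cos}, and found this space among the observables in the sense of Costello and Gwilliam \cite{CG}. The purpose of this paper is to give a simpler proof of their main theorem. Let $X$ be a holomorphic symplectic manifold, compact or not. Let $M$ be a closed oriented Riemannian $3$-manifold, and $H_g\subset M$ an open set homeomorphic to a handlebody of genus $g$.

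\begin{thm}[{\cite[Theorem 1.1]{CLL}}]\label{thm:main}
There is an isomorphism of $\mathbb Z/2$-graded $\C[[\hbar]]$-modules
\[
H^*(\Obs^q(H_g),\hat Q)\cong H^*(\Obs^{cl}(H_g),Q+\{I_{cl},-\})[[\hbar]].
\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{CLL}}]\label{cor:main}
$H^*(\Obs^q(H_g),\hat Q)\cong H^*(X,(\wedge^*T_X)^{\otimes g})[[\hbar]]$.
\end{cor}

The proof in \cite{CLL} first computes the classical cohomology by a spectral sequence and a Fedosov resolution. It then builds quantum observables from configuration space integrals, and analyzes their boundary terms to obtain a cochain map. We replace these steps by a count.

Give an $r$-form field the ghost number $1-r$, as in Chern--Simons theory, and give $dz^i$ ghost number $2$. Since all interactions are at least cubic, every term of the quantum differential except $\dbar$ raises the ghost number. The leading part of the differential is $\dbar$ plus the differential of the augmented de Rham complex of $H_g$. The reduced cohomology of $H_g$ lies in degree one, which is ghost number zero. So every obstruction to extending a cocycle is exact. This proves the classical and quantum statements together, and for more general open sets, such as knot complements in homology spheres (Theorems~\ref{thm:classical} and \ref{thm:quantum}).

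Sections~\ref{sec:classical} and \ref{sec:quantization} recall the definitions and carry out the count, and Section~\ref{sec:observables} contains the proof. From \cite{CLL} we take only definitions. The quantum master equation is needed for $\Obs^q$ to be a complex at all, so we prove it in the appendix by the method of Kontsevich \cite{Kon}, Axelrod--Singer \cite{AS} and Bott--Cattaneo \cite{BC}. The proof of Theorem~\ref{thm:main} uses nothing else about the Feynman integrals but their degrees and supports.

\begin{rmk}
The count is a relative of the one by which Rozansky and Witten select the diagrams of the partition function; see Section~\ref{sec:global}. Filtering observables by powers of $\hbar$ and polynomial degree is standard \cite{CG}, and the model for the argument of \cite{CLL} appears in the work of Li and Li on the B-model \cite{LL}. What we add is the use of ghost number to make this filtration degenerate. The Rozansky--Witten model on manifolds with boundary is studied in \cite{MS}, and related quantizations are studied through factorization homology in \cite{CFG,FGK}. We know of no other proof of Theorem~\ref{thm:main}.
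\end{rmk}

\section{Classical theory}\label{sec:classical}

Signs follow the Koszul rule. They play no role in the count.

\subsection{Holomorphic Weyl bundle}
Let $(X,\omega)$ have complex dimension $2n$, with holomorphic tangent bundle $T$ and smooth forms $\A_X=\bigoplus\A_X^{p,q}$. Put $\mathcal W=\A_X\otimes\widehat{\Sym}(T^\vee)$. In fibre coordinates $y^i$, its Poisson bracket is $\{a,b\}=\omega^{ij}\partial_ia\,\partial_jb$, where $\partial_i=\partial/\partial y^i$.

Fix a torsion-free connection $\nabla=\nabla^{1,0}+\dbar$ on $T$ preserving $\omega$. Then $\nabla^2=\{R,-\}$, where $R$ is quadratic in $y$ with coefficients in $\A_X^{2,0}\oplus\A_X^{1,1}$. The operator $\delta=dz^i\partial_i$ equals $-\{\theta,-\}$ for a section $\theta\in\A_X^{1,0}\otimes T^\vee$.

The last datum of the model is a section
\[
I\in\A^1_X\otimes\widehat{\Sym}{}^{\ge3}(T^\vee)\quad\text{with}\quad \delta I=R+\nabla I+\tfrac12\{I,I\},
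\]
produced by Fedosov's recursion \cite{Fed}; compare \cite{Kap}. The $(0,1)$-part of its cubic term is the Atiyah form of $X$. In terms of $J=\theta+I$, the equation reads
\begin{equation}\label{eq:flat}
R+\nabla J+\tfrac12\{J,J\}=\tfrac12\{\theta,\theta\}\in\A_X .
\end{equation}

\subsection{Classical action functional}
The fields are $\Omega(M)\otimes T$, where $\Omega(M)$ is the complex de Rham algebra. A \emph{functional of order $k$} is a continuous, graded symmetric, multilinear map
\[
\Omega(M)^k\longrightarrow\A_X\big((T^\vee)^{\otimes k}\big).
\]
Its parity is its total form degree on $M$ and $X$. It is \emph{supported on} a closed set $B\subset M$ if it vanishes whenever one of its arguments vanishes near $B$. For $U\subset M$ open, let $\OO(U)$ be the product over $k\geq0$ of the spaces of functionals of order $k$ with compact support in $U$.

For $a\in\mathcal W$ put $\rho(a)(\alpha)=\int_Ma(\alpha)$; thus $\rho(\A_X)=0$. The classical interaction is $I_{cl}=\rho(J)$. The complex $\Obs^{cl}(U)$ of \emph{classical observables} is $\OO(U)$ with the differential
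\[
Q+\{I_{cl},-\}=d_M+\nabla-\delta+\{\rho(I),-\}.
\]
Here $d_M$ is induced by the de Rham differential of $M$, and $\delta$ differentiates along the constant field $dz^i\otimes\partial/\partial z^i$. The bracket joins an argument of $\rho(I)$ to one of the observable, using $\omega^{-1}$ and the kernel of the identity of $\Omega(M)$.

\subsection{Ghost number and weight}
\begin{defn}
Consider $\hbar^\ell$ times a functional with $k$ arguments, of form degrees $r_1,\dots,r_k$, and with values in forms of type $(p,q)$ on $X$. Its \emph{ghost number} and \emph{weight} are
\[
\mathrm{gh}=\sum_{a=1}^k(1-r_a)+2p,\qquad \mathrm{wt}=k+p+3\ell .
\]
We write $F^j$ for the space of series all of whose terms have ghost number at least $j$.
\end{defn}

The differential
\[
d_0=d_M-\delta+\dbar
\]
preserves the weight. Its terms $d_M$ and $\delta$ raise the ghost number by one, and $\dbar$ preserves it. The other operations that we need shift the two gradings as follows.
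\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 &\mathrm{gh}&\mathrm{wt}\\ \hline
\nabla^{1,0}&2&1\\
\text{multiplication by }\hbar^{-1}\rho(I)&\ge0&\ge0\\
\hbar\cdot(\text{contraction with a $2$-form on }M\times M)&0&1\\
\hbar\cdot(\text{contraction with a $3$-form on }M\times M)&1&1
\end{array}
\end{equation}
Indeed, a term of $\hbar^{-1}\rho(I)$ has $k\ge3$ arguments whose degrees add up to $3$. So it has ghost number $k-3+2p$ and weight $k-3+p$. A contraction removes two arguments whose degrees add up to the degree of the kernel.

The bracket with $\rho(I)$ combines the second and fourth rows. Hence
\begin{equation}\label{eq:clcount}
Q+\{I_{cl},-\}-d_0\ \text{ raises both ghost number and weight by at least one.}
\end{equation}

\section{Quantization}\label{sec:quantization}

\subsection{Gauge fixing}
Let $\square=[d,d^*]$ be the Laplacian on $\Omega(M)$. An even Schwartz function $\kappa$ with $\kappa(0)=1$ defines a \emph{parametrix} $\Phi$, a BV kernel $K_\Phi$ and a propagator $P_\Phi$:
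\[
\Phi=\frac{1-\kappa(\sqrt\square)}{\square},\qquad K_\Phi=\kappa(\sqrt\square),\qquad P_\Phi=d^*\Phi .
\]
The choice $\kappa(\lambda)=e^{-L\lambda^2}$ gives the usual scale $L$. We have
\begin{equation}\label{eq:P}
[d,P_\Phi]=1-K_\Phi,\qquad P_\Phi P_\Psi=0,\qquad [P_\Phi,K_\Phi]=0,\qquad K_\Phi1=1 .
\end{equation}
We identify operators with their kernels. Then $K_\Phi$ is a smooth $3$-form on $M\times M$, and $P_\Psi-P_\Phi$ is a smooth $2$-form.

Let $|\Phi|$ be the largest distance between $x$ and $y$ for $(x,y)$ in the support of $\Phi$. If the Fourier transform of $\kappa$ is supported in $[-\epsilon,\epsilon]$, then so is that of $(1-\kappa(\lambda))/\lambda^2$, by the Paley--Wiener theorem. Since $\cos(t\sqrt\square)$ propagates at unit speed \cite{CGT}, it follows that $|\Phi|\le\epsilon$. So $|\Phi|$ can be made arbitrarily small.

For a smooth kernel $S$, let $\partial_S$ denote contraction with $S\otimes\omega^{-1}$. Put $\Delta_\Phi=\partial_{K_\Phi}$, with associated BV bracket $\{-,-\}_\Phi$. Put $Q_\Phi=d_M+\nabla+V_\Phi$, where $V_\Phi$ is the derivation induced by the operator $-\nabla^2P_\Phi$ on fields.

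\subsection{Regularization}\label{sec:reg}
Let $M[v]$ be the compactified configuration space of $v$ points, a manifold with corners \cite[\S5]{AS}. Axelrod and Singer \cite[\S\S2, 4]{AS} show that the kernel of $d^*\square^{-1}$ is odd under the exchange of the two points and extends smoothly to $M[2]$. (They use an acyclic flat bundle, but the singularity is computed locally, where the bundle is trivial.) The same then holds for $P_\Phi$, which differs from it by a smooth odd kernel.

Let $P_{ab}$ be the pullback of $P_\Phi$ to $M[v]$ by the points $a$ and $b$. Let $\Pi_{ab}=\omega^{ij}\partial_i^{(a)}\partial_j^{(b)}$, acting on the corresponding factors of $J^{\otimes v}$. The effective interaction of \cite{CLL} is $I[\Phi]=\hbar\log Z_\Phi$, where
\begin{equation}\label{eq:Z}
Z_\Phi(\alpha)=\sum_{v\ge0}\frac{\hbar^{-v}}{v!}\int_{M[v]}\Big(e^{\hbar\sum_{a<b}P_{ab}\Pi_{ab}}J^{\otimes v}\Big)\big(\alpha(x_1),\dots,\alpha(x_v)\big).
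\end{equation}
Thus $I[\Phi]$ is a sum over connected graphs without self-loops. Every vertex carries a $1$-form on $X$, so \emph{a graph has at most $4n$ vertices}.

An edge cannot end at the univalent vertex $\theta$, as a $2$-form has zero integral over $M$. Hence $I[\Phi]=\rho(\theta)+I'[\Phi]$, where all vertices in $I'[\Phi]$ are labelled by $I$. Moreover $\{\rho(\theta),-\}_\Phi=-\delta$, because $K_\Phi1=1$.

For $S=P_\Psi-P_\Phi$, formula \eqref{eq:Z} gives $Z_\Psi=e^{\hbar\partial_S}Z_\Phi$. Here self-loops drop out since $\omega^{ij}\partial_i\partial_j=0$.

\subsection{Quantum master equation}
The next statement is proved in the appendix.

\begin{prop}\label{prop:QME}
The operators $\D_\Phi=Q_\Phi+\hbar\Delta_\Phi+\hbar^{-1}\rho(R)$ satisfy
\[
\D_\Phi^2=0,\qquad \D_\Psi e^{\hbar\partial_S}=e^{\hbar\partial_S}\D_\Phi,\qquad \D_\Phi Z_\Phi=0 .
\]
\end{prop}

It follows that
\[
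\hat Q_\Phi=Z_\Phi^{-1}\circ\D_\Phi\circ Z_\Phi=Q_\Phi+\{I[\Phi],-\}_\Phi+\hbar\Delta_\Phi
\]
is a differential on $\OO(M)[[\hbar]]$. These differentials are intertwined by the renormalization group flow
\[
W_\Phi^\Psi(O)=Z_\Psi^{-1}e^{\hbar\partial_S}(Z_\Phi O).
\]
The flow is the sum over connected graphs with one vertex $O$, all other vertices $\hbar^{-1}I'[\Phi]$, and edges $\hbar\partial_S$. We record what the count says about these operators.

\begin{lem}\label{lem:count}\leavevmode
\begin{enumerate}
\item[(a)] $\hat Q_\Phi-d_0$ raises both ghost number and weight by at least one.
\item[(b)] $W_\Phi^\Psi-1$ does not lower the ghost number, and raises the weight by at least one.
\item[(c)] If $|\Phi|,|\Psi|\le\epsilon$, then $\hat Q_\Phi$ and $W_\Phi^\Psi$ enlarge supports by a distance of at most $4n\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
By the second and third rows of \eqref{eq:table}, all terms of $\hbar^{-1}I'[\Phi]$ have nonnegative ghost number and weight. This gives (b), since every graph in $W_\Phi^\Psi-1$ has an edge. Next,
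\[
\hat Q_\Phi-d_0=\nabla^{1,0}+\{I'[\Phi],-\}_\Phi+\hbar\Delta_\Phi+V_\Phi .
\]
The table covers the first three terms. The last raises the form degree of one argument by one, and raises $p$ by at least one. This proves (a).

For (c), expand $I'[\Phi]$ into graphs. Each argument of the result is joined to the observable by a path of at most $4n$ edges. Each edge carries a kernel supported within distance $\epsilon$ of the diagonal.
\end{proof}

\section{Observable theory}\label{sec:observables}

In Sections~\ref{sec:clobs} and \ref{sec:qobs}, $U\subset M$ is an open set which has the homotopy type of a finite complex, and whose reduced complex cohomology vanishes outside degree one. Put
\[
\HH(U)=H^*\big(X,\wedge^*(H_1(U;\C)\otimes T^\vee)\big).
\]
A handlebody satisfies the hypothesis. Since $H_1(H_g;\C)=\C^g$ and $T^\vee\cong T$,
\begin{equation}\label{eq:Hg}
\HH(H_g)\cong H^*(X,(\wedge^*T)^{\otimes g}).
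\end{equation}

\subsection{Classical observables}\label{sec:clobs}
We begin with the cohomology of $d_0$.

\begin{lem}\label{lem:contract}
There are weight-preserving operators $h$ and $\pi$ on $\OO(U)$ with
\[
d_0h+hd_0=1-\pi
\]
and the following properties. The operator $h$ lowers the ghost number by one. The operator $\pi$ kills all terms of nonzero ghost number, and projects onto a subcomplex of ghost number zero isomorphic to the Dolbeault complex of $\wedge^*(H_1(U;\C)\otimes T^\vee)$. In particular, $H^*(\OO(U),d_0)=\HH(U)$.
\end{lem}

\begin{proof}
Consider the augmented de Rham complex
\[
\tilde\Omega(U)=\big(\C\to\Omega^0(U)\to\dots\to\Omega^3(U)\big),
\]
with $\C$ in degree $-1$. Regard each factor $dz^i$ of a functional as one more argument, taken from this copy of $\C$. The weight $m$ part of $\OO(U)$ then consists of the compactly supported, continuous, graded symmetric multilinear maps
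\[
\tilde\Omega(U)^m\longrightarrow\A_X^{0,*}\big((T^\vee)^{\otimes m}\big).
\]
The operator $d_M-\delta$ is the transpose of the differential of $\tilde\Omega(U)$, and $\dbar$ acts on the values. An argument of degree $r$ has ghost number $1-r$, also when $r=-1$.

The complex $\tilde\Omega(U)$ is homotopy equivalent to its cohomology by continuous operators. Indeed, $U$ is smoothly homotopy equivalent to a finite union of convex open subsets of a Euclidean space. The \v Cech--de Rham argument for this finite cover uses only a partition of unity and Poincar\'e's homotopy operator \cite[\S\S8--9]{BT}, and so gives a continuous homotopy equivalence with a finite-dimensional complex. Hence there are continuous operators with $dh_1+h_1d=1-\pi_1$ on $\tilde\Omega(U)$, where $\pi_1$ projects onto a space of closed $1$-forms representing $H^1(U;\C)$.

In weight $m$, let $\pi$ be the transpose of $\pi_1^{\otimes m}$, and let $h$ be the symmetrized transpose of
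\[
\sum_{a=1}^m\pi_1^{\otimes(a-1)}\otimes h_1\otimes1^{\otimes(m-a)} .
\]
Continuity of $h_1$ and $\pi_1$ implies that $h$ and $\pi$ preserve compactness of supports. The sum telescopes to give $[d_M-\delta,h]=1-\pi$, and $[\dbar,h]=0$ because $h$ acts only on the arguments. The image of $\pi$ consists of the alternating functionals on $H^1(U;\C)\otimes T$ with values in $\A_X^{0,*}$.
\end{proof}

The following lemma is the heart of the proof. Let $\OO_m$ be the weight $m$ part of $\OO(U)$ in the classical case, and of $\OO(U)[[\hbar]]$ in the quantum case.

\begin{lem}\label{lem:lift}
Let $(C,\mathbf d)$ be a complex with a complete filtration $C=G^0\supset G^1\supset\cdots$ such that $G^m/G^{m+1}=(\OO_m,d_0)$. Call the image in $\OO_m$ of an element of $G^m$ its \emph{symbol}. Suppose that a subspace $C^+\subset C$ has the following properties for all $m$.
\begin{enumerate}
\item The symbol of every element of $C^+\cap G^m$ lies in $F^1$.
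\item Every $a\in\OO_m\cap F^0$ with $d_0a\in F^1$ is the symbol of some $\tilde a\in G^m$ with $\mathbf d\tilde a\in C^+$.
\end{enumerate}
Then every class in $H^*(\OO_m,d_0)$ is represented by the symbol of a cocycle, and
\[
H^*(C,\mathbf d)\cong\prod_mH^*(\OO_m,d_0).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:contract}, the class is represented by a $d_0$-cocycle $a$ of ghost number zero. Put $O_m=\tilde a$, so that $\mathbf dO_m\in C^+\cap G^{m+1}$.

Suppose that $\mathbf dO_j\in C^+\cap G^{j+1}$, and let $b\in\OO_{j+1}$ be the symbol of this element. Then $d_0b=0$. By (1) we have $b\in F^1$, so $\pi b=0$. Therefore
\[
b=d_0(hb),\qquad hb\in F^0 .
\]
So (2) applies to $hb$, and $O_{j+1}=O_j-\widetilde{hb}$ satisfies $\mathbf dO_{j+1}\in C^+\cap G^{j+2}$. The $O_j$ converge to a cocycle with symbol $a$.

Lifting a basis of each $H^*(\OO_m,d_0)$ in this way defines a filtered cochain map $\prod_mH^*(\OO_m,d_0)\to C$. It is a quasi-isomorphism on associated graded complexes. Both filtrations are complete, so it is a quasi-isomorphism.
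\end{proof}

\begin{thm}\label{thm:classical}
$H^*(\Obs^{cl}(U),Q+\{I_{cl},-\})\cong\HH(U)$.
\end{thm}

\begin{proof}
Filter by weight, and take $C^+=F^1$ and $\tilde a=a$. The hypotheses of Lemma~\ref{lem:lift} hold by \eqref{eq:clcount}.
\end{proof}

\subsection{Local quantum observables}\label{sec:qobs}
As in \cite{CG}, the support of a quantum observable is controlled order by order.

\begin{defn}
A \emph{quantum observable} is a family $O[\Phi]\in\OO(M)[[\hbar]]$ with $O[\Psi]=W_\Phi^\Psi O[\Phi]$. It belongs to $\Obs^q(U)$ if for each $m$ there is a compact set $B\subset U$ on which the weight $m$ part of $O[\Phi]$ is supported whenever $|\Phi|$ is small enough. The differential is $(\hat QO)[\Phi]=\hat Q_\Phi O[\Phi]$.
\end{defn}

By Lemma~\ref{lem:count}(a) and (c), $\hat Q$ preserves $\Obs^q(U)$. Admitting the more general parametrices of \cite{CG,CLL} gives the same complex: an observable is determined by its value at one parametrix, and the bound (c) for the flow holds for all of them.

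\begin{thm}\label{thm:quantum}
There is an isomorphism of $\C[[\hbar]]$-modules $H^*(\Obs^q(U),\hat Q)\cong\HH(U)[[\hbar]]$.
\end{thm}

\begin{proof}
Let $G^m$ consist of the observables in $\Obs^q(U)$ all of whose terms have weight at least $m$. Let $C^+$ consist of those with $O[\Phi]\in F^1$. By Lemma~\ref{lem:count}(b), neither condition depends on $\Phi$. The filtration is complete, since the support condition concerns one weight at a time.

For $O\in G^m$, the weight $m$ part of $O[\Phi]$ is independent of $\Phi$, again by (b). So it lies in $\OO_m$. Conversely, let $a\in\OO_m$ be supported on a compact set $B\subset U$. Choose $\Phi$ with $4n|\Phi|<\operatorname{dist}(B,M\setminus U)$, and put
\[
\tilde a[\Psi]=W_\Phi^\Psi(a).
\]
By (b) and (c), $\tilde a$ lies in $G^m$ and has symbol $a$. Together with (a), this shows that $G^m/G^{m+1}=(\OO_m,d_0)$.

Condition (1) of Lemma~\ref{lem:lift} is clear. If $a\in F^0$ and $d_0a\in F^1$, then (a) gives
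\[
(\hat Q\tilde a)[\Phi]=d_0a+(\hat Q_\Phi-d_0)a\in F^1,
\]
which is condition (2). The lemma therefore applies. In its last step we may lift a basis of $\HH(U)$ and extend $\hbar$-linearly, which makes the isomorphism $\C[[\hbar]]$-linear.
\end{proof}

All choices above can be made to respect parity. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} follow from Theorems~\ref{thm:classical} and \ref{thm:quantum} and equation \eqref{eq:Hg}.

\begin{rmk}
To treat varying metrics, \cite[\S3.4]{CLL} adds framing corrections to $I_{cl}$. These vertices are divisible by $\hbar^2$, accept only $0$-forms, and have positive form degree on $X$. So they obey the second row of \eqref{eq:table} and the bound on the number of vertices, and our proof applies equally to the corrected theory.
\end{rmk}

\subsection{Global observables and the partition function}\label{sec:global}
The same count selects the graphs in the partition function. Let $X$ be compact and $M$ connected, with first Betti number $b_1$. Up to normalization, the partition function of \cite[\S4.3]{CLL} is the integral over $X$ of one Taylor coefficient of $e^{I[\infty]/\hbar}$ on harmonic fields. This coefficient has $2nb_1$ arguments of degree one, $2n$ of degree three, and no others.

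\begin{prop}
A graph contributing to the partition function consists of $2n$ isolated vertices $\theta$ and a trivalent graph with $2n$ vertices. The latter are labelled by the Atiyah form, and their tails are harmonic $1$-forms.
\end{prop}

\begin{proof}
The $(2n,2n)$-part of the coefficient has ghost number $-4n+4n=0$. Edges and vertices $\theta$ have ghost number zero. A vertex $I$ of valence $k$ and type $(p,1-p)$ has ghost number $k-3+2p$, so it must have $k=3$ and $p=0$. The type $(2n,2n)$ now forces $2n$ vertices of each kind, and the vertices $\theta$ use up the arguments of degree three.
\end{proof}

These are the minimal diagrams of \cite{RW}. This selection rule underlies the comparison of partition functions in \cite{CLL}, whose normalization we do not revisit.

\appendix
\section{Proof of Proposition~\ref{prop:QME}}

\subsection*{The first two identities}
Let $S=P_\Psi-P_\Phi$. We have $\partial_S\rho(R)=\Delta_\Phi\rho(R)=0$, since $\omega^{ij}\partial_i\partial_j=0$. By \eqref{eq:P},
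\[
[\partial_S,d_M]=\Delta_\Psi-\Delta_\Phi,\qquad [\partial_S,\rho(R)]=V_\Psi-V_\Phi,
\]
and $\partial_S$ commutes with $\nabla$, $V_\Phi$ and $V_\Psi$. This gives $e^{\hbar\partial_S}\D_\Phi e^{-\hbar\partial_S}=\D_\Psi$.

By \eqref{eq:P} and the Bianchi identity, $Q_\Phi^2$ is the derivation induced by $\nabla^2K_\Phi$. It cancels $[\Delta_\Phi,\rho(R)]$. Next, $[Q_\Phi,\Delta_\Phi]=0$ because $K_\Phi$ commutes with $d$ and $P_\Phi$. Finally $Q_\Phi\rho(R)=0$: the term in $d_M$ vanishes by Stokes' theorem, that in $\nabla$ by the Bianchi identity, and that in $V_\Phi$ because it joins two copies of the odd vertex $\rho(R)$ symmetrically. Hence $\D_\Phi^2=0$.

\subsection*{The master equation}
Drop $\Phi$ from the notation. For $a\in\mathcal W$, let $\langle a\rangle$ be the sum \eqref{eq:Z} with one additional vertex labelled $a$. It vanishes for $a\in\A_X$. So by \eqref{eq:flat} it suffices to show that
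\begin{equation}\label{eq:three}
\hbar\nabla Z=\langle\nabla J\rangle,\qquad \hbar(d_M+\hbar\Delta)Z=\tfrac12\langle\{J,J\}\rangle,\qquad(\rho(R)+\hbar V)Z=\langle R\rangle .
\end{equation}
The first identity is the Leibniz rule.

For the second, let $\eta$ be the restriction of $P$ to $\partial M[2]$, the unit sphere bundle of $TM$. It is odd under the antipodal map. The relation $[d,P]=1-K$ says that $dP=-K$ off the diagonal and that $\eta$ has fibre integral one. By Stokes' theorem, $(d_M+\hbar\Delta)Z$ is a sum of integrals over the codimension one faces of the spaces $M[v]$.

On such a face $s\ge2$ points collide. The edges joining them contribute a product of forms $\eta$. This product lives on the bundle over $M$ whose fibre is the space of $s$ distinct points of $T_xM$ modulo translation and scaling, of dimension $3s-4$. All other factors are constant along the fibres. Consider the subgraph formed by these points and edges.
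\begin{itemize}
\item If all its vertices are at least trivalent, the product has degree at least $3s$. The bundle has dimension $3s-1$, so the product is zero.
\item If a vertex $a$ is bivalent, with possibly equal neighbours $b$ and $c$, then Kontsevich's involution $x_a\mapsto x_b+x_c-x_a$ preserves the product and reverses the orientation of the fibre. The fibre integral is zero.
\item If $s\ge3$ and a vertex has valence at most one, forget it and keep only the direction of its edge, if any. The product is then pulled back from a bundle with fibres of dimension at most $3s-5$, and the fibre integral is zero.
\end{itemize}
There remains the case $s=2$ with at most one edge. The fibre integral is zero without an edge, and one with an edge. These last faces add up to $\frac1{2\hbar}\langle\{J,J\}\rangle$.

For the third identity, sort the graphs in $\langle R\rangle$ by the number of edges at the bivalent vertex $R$. Those with no edge give $\rho(R)Z$, and those with one give $\hbar VZ$. If there are two edges, integrate first over the position $x$ of $R$. When the edges end at distinct vertices, the result is the kernel of $P^2=0$. When they end at the same point $y$, the result is $\int_xP(x,y)\wedge P(x,y)$, and we must show that this vanishes.

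As $P=d^*\Phi$, the components of $P(x,y)$ of degrees two and one in $x$ have the form $*df$ and $*d\xi$, where $\pm f$ is the kernel of $\Phi$ on functions. The integral is thus $\pm2\int_x df\wedge d\xi$. With $r=\operatorname{dist}(x,y)$, the usual expansion of the Green kernel gives
\[
\pm f=\frac1{4\pi r}+\mathrm{const}+O(r),\qquad |d\xi|=O(r^{-2}).
\]
Outside the geodesic sphere $\Sigma_r$ about $y$, the integral of $df\wedge d\xi$ equals $\pm\int_{\Sigma_r}f\,d\xi$. The terms of $f$ that are constant on $\Sigma_r$ contribute nothing, and the rest contributes $O(r)$. Letting $r\to0$ completes the proof of \eqref{eq:three}.\qed

\end{document}
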